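# Milnor patching for unbounded complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Le proved, under a projectivity hypothesis, that derived induction from a pullback ring to gluing triples is an epivalence onto its essential image. We describe this image for every Milnor square and study when it contains all unbounded gluing triples. For commutative Noetherian rings it always does once the ideal is replaced by a high power, although no exponent works for all rings. We also give necessary and sufficient conditions in three settings: gluing over a semisimple ring, gluing along a fixed ideal, and writing a complete intersection as a union of two closed subschemes.

## 1. Introduction

A *Milnor square* is a pullback $R=R_1\times_{R'}R_2$ of unital rings along maps $\pi_i\colon R_i\to R'$, with $\pi_1$ surjective. Its *ideal* is $I=\ker(R\to R_2)$, which we identify with $\ker\pi_1$. Its *$n$-th thickening* is the Milnor square $R=R_1\times_{R_1/I^n}R/I^n$.

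Modules are left modules unless stated otherwise. Complexes are indexed cohomologically, and $\mathbf D$ denotes the unbounded derived category. Let $\mathcal T$ be the category of *gluing triples* $(X_1,X_2;c)$, where $X_i\in\mathbf D(R_i)$ and
$$c\colon R'\otimes^{\mathbb L}_{R_1}X_1\longrightarrow R'\otimes^{\mathbb L}_{R_2}X_2$$
is an isomorphism in $\mathbf D(R')$. Morphisms are pairs of morphisms compatible with $c$. Derived induction is the functor
$$\operatorname{Ind}^{\mathbb L}\colon\mathbf D(R)\to\mathcal T,\qquad M\mapsto(R_1\otimes_R^{\mathbb L}M,\ R_2\otimes_R^{\mathbb L}M;\ \mathrm{can}).$$
An *epivalence* is a full and dense functor that reflects isomorphisms. We say that the square **patches** if $\operatorname{Ind}^{\mathbb L}$ is an epivalence onto all of $\mathcal T$.

### Previous results

Chen and Le [CL, Theorem 4.4] assume that $R'$ is finitely generated projective as a right $R_2$-module. They show that $\operatorname{Ind}^{\mathbb L}$ is full with square-zero kernel, and leave its essential image undetermined in general. Extending work of Burban and Drozd [BD], they prove density for bounded above complexes when, in addition, both $R_i$ are left perfect and $\pi_2(\operatorname{rad}R_2)\subseteq\operatorname{rad}R'$. For unbounded complexes they further require both $R_i$ to have finite flat dimension over $R$ [CL, Proposition 4.5 and Remark 4.6].

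More is known for the functor of derived $\infty$-categories
$$\mathcal D(R)\longrightarrow\mathcal D(R_1)\times_{\mathcal D(R')}\mathcal D(R_2).\tag{1}$$

- In the commutative setting, Lurie proves that (1) is an equivalence on connective objects. He observes that it fails to be one on unbounded objects for $k[x,y]/(xy)$ [L, §16.2].
- Tamme proves that (1) is an equivalence if $I$ is *Tor-unital*, meaning that $\operatorname{Tor}^{\mathbb Z\ltimes I}_{j}(\mathbb Z,\mathbb Z)=0$ for $j>0$ [T, §2].
- Land and Tamme prove that (1) is always fully faithful. They also give a criterion for equivalence in terms of an auxiliary ring spectrum, which covers Tor-independent squares [LT, §1].
- Bachmann, Khan, Ravi and Sosnilo prove excision results for the pro-system of all thickenings of a Noetherian square [BKRS].

Removing the projectivity hypothesis from Chen and Le's theorem is therefore a formal consequence of [LT], and bounded above density is the associative form of Lurie's theorem. We reprove both facts but do not claim them as new. Our subject is the unbounded essential image.

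### Results

For a complex $P$ of $R$-modules put $P_i=R_i\otimes_RP$ and $P'=R'\otimes_RP$. Call a complex $P$ of projective modules *admissible* if $P_1$ and $P_2$ are K-projective. Let $\mathcal K$ be the homotopy category of admissible complexes. It contains $\mathbf D(R)$ as the full subcategory of K-projective ones.

Let $\eta_i\colon X_i\to R'\otimes^{\mathbb L}_{R_i}X_i$ be the unit. Call a gluing triple *invisible* if
$$(c\eta_1,\eta_2)\colon H^*X_1\oplus H^*X_2\longrightarrow H^*(R'\otimes^{\mathbb L}_{R_2}X_2)$$
is bijective.

**Theorem A.** *For every Milnor square the following hold.*

1. *The functor $\Theta\colon\mathcal K\to\mathcal T$, $P\mapsto(P_1,P_2;\mathrm{can})$, is an epivalence with square-zero kernel. Its restriction to $\mathbf D(R)$ is $\operatorname{Ind}^{\mathbb L}$.*
2. *The triple $\Theta(P)$ lies in the essential image of $\operatorname{Ind}^{\mathbb L}$ if and only if $P$ is K-projective. This image contains all triples with bounded above components.*
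3. *The following are equivalent: the square patches; every acyclic admissible complex is contractible; every invisible triple is zero; the functor (1) is an equivalence.*

The main new results are the next four theorems. By Theorem A(3), each is also a statement about the functor (1).

**Theorem B.** *Let $R$ be left Noetherian and let $\mathfrak a$ be an ideal generated by central elements. There is an integer $n$, depending only on $R$ and $\mathfrak a$, with the following property: every Milnor square with pullback $R$ whose ideal satisfies $\mathfrak a^m\subseteq I\subseteq\mathfrak a^n$ for some $m$ patches.*

*In particular, if $R$ is commutative Noetherian, all sufficiently high thickenings of any Milnor square with pullback $R$ patch.*

Thus patching holds at a finite stage of the pro-system, with no hypothesis on Tor groups or flat dimension. No exponent works for all rings, even for principal ideals in quotients of a polynomial ring in four variables (Example 6.2).

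Suppose next that $R'$ is semisimple, with simple modules $S_1,\dots,S_q$. Form a directed graph on $\{1,\dots,q\}$ with an arrow $s\to t$ of colour $i\in\{1,2\}$ whenever
$$\operatorname{Hom}_{R'}(S_s,S_t)\longrightarrow\bigoplus_{j\ge0}\operatorname{Ext}^j_{R_i}(S_s,S_t)$$
is not bijective. An *alternating cycle* is a closed directed walk of positive even length whose colours alternate. Loops and repeated vertices are allowed.

**Theorem C.** *If $R'$ is semisimple, the square patches if and only if this graph has no alternating cycle.*

Here $R_1$ and $R_2$ are arbitrary. In particular, the theorem decides the question for all radical embeddings of Artin algebras, a motivating case in [CL].

**Theorem D.** *For a surjection $\pi_1\colon R_1\to R'$ with kernel $I$, the following are equivalent:*

1. *the square patches for every $\pi_2\colon R_2\to R'$;*
2. *it patches for the single map $\pi_2\colon\mathbb Z[y]\to R'$, $y\mapsto0$;*
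3. *$I$ is Tor-unital.*

The implication (3)⇒(1) is Tamme's theorem. We prove its converse.

**Theorem E.** *Let $\mathfrak b_1,\mathfrak b_2$ be ideals of a commutative regular Noetherian ring $Q$, and put $\mathfrak b=\mathfrak b_1\cap\mathfrak b_2$. Consider the square with $R=Q/\mathfrak b$, $R_i=Q/\mathfrak b_i$ and $R'=Q/(\mathfrak b_1+\mathfrak b_2)$. If it patches, then*
$$\mathfrak p\mathfrak b_1\cap\mathfrak p\mathfrak b_2=\mathfrak p\mathfrak b\quad\text{in }Q_{\mathfrak p},\text{ for every prime }\mathfrak p\supseteq\mathfrak b_1+\mathfrak b_2.\tag{$*$}$$
*If $R$ is locally a complete intersection, the converse holds.*

## 2. Proof of Theorem A

We use the following standard facts.

- Every complex has a semifree resolution. Semifree complexes and bounded above complexes of projectives are K-projective.
- K-projectivity is preserved by sums, cones and base change.
- The tensor product of a K-projective complex with an acyclic complex is acyclic.
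- An acyclic K-projective complex is contractible.

We also use Milnor's theorem ([M, §2]; see [CL, Theorem 2.3]): induction is an equivalence from projective $R$-modules to triples consisting of projective $R_i$-modules $U_i$ and an isomorphism $R'\otimes_{R_1}U_1\cong R'\otimes_{R_2}U_2$. Applying it degreewise to complexes is a familiar device; see [BB, CL].

**Fullness and the kernel.** For any complex $U$ of projective $R$-modules there is an exact sequence
$$0\to U\to U_1\oplus U_2\to U'\to0.\tag{2}$$
Let $P,U\in\mathcal K$, and write $[-,-]$ for homotopy classes of chain maps. Applying $\operatorname{Hom}_R(P,-)$ to (2) gives an exact sequence, natural in $U$:
$$[P',U'[-1]]_{R'}\xrightarrow{\ \delta\ }[P,U]_R\to[P_1,U_1]_{R_1}\oplus[P_2,U_2]_{R_2}\to[P',U']_{R'}.$$
Since $P_1,P_2,P'$ are K-projective, the kernel of the last map is $\operatorname{Hom}_{\mathcal T}(\Theta P,\Theta U)$. So $\Theta$ is full, and its kernel is the image of $\delta$.

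Suppose $f=\delta(z)$ and $g\colon U\to V$ both lie in the kernel. Then $g'=R'\otimes g$ is null-homotopic, so $gf=\delta(g'z)=0$. A full additive functor with square-zero kernel reflects isomorphisms, because $1+h$ is invertible when $h^2=0$.

**Density.** Take a triple $(X_1,X_2;c)$ with $X_i$ semifree, and put $X_i'=R'\otimes_{R_i}X_i$. Represent $c$ by a homotopy equivalence $X_1'\to X_2'$, and let $C=\operatorname{Cone}(\mathrm{id}_{X_1'})$.

The map $(c,\mathrm{incl})\colon X_1'\to X_2'\oplus C$ is a degreewise split injection and a homotopy equivalence. Its cokernel $Z$ is therefore a contractible complex of projectives, and the resulting exact sequence splits. We obtain an isomorphism of complexes
$$X_1'\oplus Z\cong X_2'\oplus C$$
whose component $X_1'\to X_2'$ is $c$.

For a ring $A$ and an infinite cardinal $\alpha$, put $E_A=\bigoplus_n\operatorname{Cone}(\mathrm{id}_{A^{(\alpha)}})[n]$. A contractible complex of projectives is a sum of shifted cones of identity maps of projective modules. For large $\alpha$, Eilenberg's swindle therefore gives
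$$Z\oplus E_{R'}\cong E_{R'}\cong C\oplus E_{R'}.$$
After replacing $X_i$ by $X_i\oplus E_{R_i}$, we may thus assume that $c$ is an isomorphism of complexes. Milnor's theorem now gives a complex $P$ of projectives with $P_i\cong X_i$, compatibly with $c$. It is admissible, which proves part 1.

**The image.** By part 1, $\Theta(P)$ determines $P$ up to homotopy equivalence. This gives the first assertion of part 2. If the $X_i$ have bounded above cohomology, we can choose their resolutions bounded above and restrict the sum defining $E_A$ to $n\ge n_0$. Then $P$ is bounded above, hence K-projective.

**The criteria.** By part 2, the square patches exactly when every admissible complex is K-projective. The cone of a semifree resolution of an admissible complex is acyclic and admissible. So this condition holds exactly when every acyclic admissible complex is contractible. By (2), $P$ is acyclic exactly when $\Theta(P)$ is invisible. By part 1, $P$ is contractible exactly when $\Theta(P)=0$.

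For the last criterion, write $X_i'=R'\otimes^{\mathbb L}_{R_i}X_i$. Let $\mathcal L$ be the *lax pullback* of [T, §1]. This is the stable $\infty$-category of triples $(X_1,X_2;c)$ with $X_i\in\mathcal D(R_i)$ and $c\colon X_1'\to X_2'$ an arbitrary map. Colimits are computed componentwise, equivalences are detected componentwise, and
$$\operatorname{map}(X,Y)=\operatorname{map}(X_1,Y_1)\times_{\operatorname{map}(X_1',Y_2')}\operatorname{map}(X_2,Y_2).\tag{3}$$
The target of (1) is the full subcategory where $c$ is invertible.

By [LT, Lemma 1.7], induction $\mathcal D(R)\to\mathcal L$ is fully faithful. Its essential image $\mathcal E$ is therefore a localizing subcategory. By (3), every isomorphism of underlying gluing triples lifts to an equivalence in $\mathcal L$. Hence an object with $c$ invertible lies in $\mathcal E$ exactly when its underlying triple lies in the essential image of $\operatorname{Ind}^{\mathbb L}$. This proves part 3. ∎

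**Remark.** Over a ring of finite global dimension, every complex of projectives is K-projective. So if $R_1$ and $R_2$ have finite global dimension, unbounded gluing triples classify *all* complexes of projective $R$-modules up to homotopy equivalence.

## 3. Proof of Theorem B

Fix an acyclic admissible complex $P$. Call a complex $N$ of right $R$-modules *negligible* if $N\otimes_RP$ is acyclic.

**Lemma 3.1.**

1. *If two terms of a short exact sequence of complexes are negligible, so is the third.*
2. *Contractible complexes, bounded above complexes of projectives, and acyclic complexes of right $R_i$-modules $(i=1,2)$ are negligible.*
3. *If $N\to M$ is a quasi-isomorphism of bounded complexes, then $N$ is negligible if and only if $M$ is.*
4. *If $R_1$ or $R_2$ is negligible, then $P$ is contractible.*

*Proof.* Part 1 holds because the terms of $P$ are flat. In part 2, the first case is clear and the second holds because $P$ is acyclic. In the third case, $N\otimes_RP=N\otimes_{R_i}P_i$ and $P_i$ is K-projective.

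For part 3, the cone is bounded and acyclic, hence a finite iterated extension of contractible two-term complexes.

For part 4, if $P_i$ is acyclic then it is contractible, and hence so is $P'$. By (2), the other component is acyclic too. Thus $\Theta(P)=0$. ∎

Let $t_1,\dots,t_r$ be central elements generating an ideal $\mathfrak a$, and let $K$ be their Koszul complex, in degrees $-r,\dots,0$. Define subcomplexes $F_nK$ by
$$(F_nK)^{-j}=\mathfrak a^{\,n-j}K^{-j},\qquad\text{where }\mathfrak a^l=R\text{ for }l\le0.$$

**Proposition 3.2.** *Let $R$ be any ring and let $n\geq1$. Suppose that $F_nK$ is acyclic and that $\mathfrak a^m\subseteq I\subseteq\mathfrak a^n$ for some $m$. Then the square patches.*

*Proof.* Put $L=K/F_nK$. The complex $K$ is negligible, and $K\to L$ is a quasi-isomorphism of bounded complexes. So $L$ is negligible.

The terms of $L$ are killed by $\mathfrak a^n$, so $L$ is a complex of $R_2$-bimodules. Since $L^0=R/\mathfrak a^n$, the projection $R_2\to R/\mathfrak a$ factors through chain maps of bimodules
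$$R_2\longrightarrow L\longrightarrow R/\mathfrak a.$$
Consequently $P_2\to P/\mathfrak aP$ factors through $L\otimes_RP$, which is an acyclic complex of left $R_2$-modules. As $P_2$ is K-projective, the projection $P_2\to P/\mathfrak aP$ has an $R_2$-linear null-homotopy.

This homotopy vanishes on $\mathfrak aP_2$, so it descends to a contraction of $P/\mathfrak aP$. Every right $R/\mathfrak a$-module is therefore negligible. Since $\mathfrak a^m\subseteq I$, the module $R_2$ has a finite filtration with such quotients. So $R_2$ is negligible, and $P$ is contractible by Lemma 3.1(4). Now apply Theorem A(3). ∎

*Proof of Theorem B.* As $R$ is left Noetherian, finitely many central elements $t_l$ generate $\mathfrak a$. It suffices to show that $F_nK$ is acyclic for large $n$. This is a classical argument from multiplicity theory; compare [S, Chapter IV].

The Rees ring $\mathcal R=\bigoplus_{j\ge0}\mathfrak a^jT^j$ is a quotient of a polynomial ring over $R$, so it is left Noetherian. Consider its Koszul complex on the central elements $t_lT$. The homology is a finitely generated graded $\mathcal R$-module killed by these elements, hence by $\mathcal R_{>0}$. It therefore vanishes in large internal degrees. For $n\ge r$, the part of this Koszul complex of internal degree $n$ is $F_nK$.

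For the last assertion of the theorem, take $\mathfrak a$ to be the ideal of the original square. ∎

For $\mathfrak a=tR$, the complex $F_nK$ is acyclic exactly when $t$ acts injectively on $t^{n-1}R$.

**Examples 3.3.**

(a) Let $R=k[x,y]/(xy)$, $R_1=k[x]$ and $I=xR$, which is Lurie's counterexample. Its $n$-th thickening patches for every $n\ge2$. The periodic resolution of $R_1$ shows that $\operatorname{Tor}^R_{j}(R_1,R/I^n)$ is nevertheless nonzero for every even $j$.

(b) Let $R$ be a reduced one-dimensional Noetherian local ring with finite normalization $R_1$ and conductor $I$. Since $R_1$ is a principal ideal ring, $I=tR_1$ for a nonzerodivisor $t\in R$. For $n\ge2$ we have $t^nR\subseteq I^n\subseteq tR$. So every thickening of the conductor square with $n\geq2$ patches.

The same method gives a Tor criterion. It removes all the additional hypotheses of [CL, Remark 4.6(1)] except a weakened form of finite flat dimension. It is closely related to the criterion in [LT].

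**Proposition 3.4.** *Let $\{i,j\}=\{1,2\}$. If $\operatorname{Tor}^R_n(R_j,R_i)=0$ for $n\gg0$, the square patches.*

*Proof.* Let $F\to R_j$ be a projective resolution of right $R$-modules. Consider the complex $\tilde R=[R_1\oplus R_2\to R']$ in degrees $0,1$, and its subcomplex $W=[R_j\to R']$. Tensoring over $R$ gives exact sequences
$$0\to F\otimes W\to F\otimes\tilde R\to F\otimes R_i\to0,$$
$$0\to F\to F\otimes\tilde R\to F\otimes(\tilde R/R)\to0.$$
The bimodule complex $\tilde R/R$ is contractible. By the hypothesis, all terms therefore have bounded cohomology. For $n\ll0$, both sequences remain exact after the soft truncation $\tau^{\le n}$, and all the truncated terms are acyclic.

The outer terms of the first sequence are complexes of right modules over $R_j$ and $R_i$, respectively. So $\tau^{\le n}(F\otimes\tilde R)$ is negligible. By the second sequence, so is $\tau^{\le n}F$. Hence the bounded complex $F/\tau^{\le n}F$ is negligible. It maps quasi-isomorphically to $R_j$, and Lemma 3.1(3) and (4) finish the proof. ∎

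## 4. Proof of Theorem C

For any Milnor square and $N\in\mathcal D(R')$, define
$$J_iN=\operatorname{fib}\bigl(\varepsilon_i\colon R'\otimes^{\mathbb L}_{R_i}N\to N\bigr),$$
where $\varepsilon_i$ is the counit. The functors $J_i$ are exact, and they preserve coproducts and bounded above objects.

**Proposition 4.1.** *For any Milnor square, if $(J_1J_2)^n=0$ for some $n$, then the square patches.*

*Proof.* Define $\gamma\colon\mathcal L\to\mathcal D(R')$ by $\gamma(X)=\operatorname{cofib}(c)$. Define $\rho\colon\mathcal D(R')\to\mathcal L$ by
$$\rho(N)=\bigl(J_2N,\ N;\ \ R'\otimes^{\mathbb L}_{R_1}J_2N\xrightarrow{\varepsilon_1}J_2N\to R'\otimes^{\mathbb L}_{R_2}N\bigr).$$
By (3), adjunction, and the definition of $J_2$,
$$\begin{aligned}
\operatorname{map}(X,\rho N)
&\simeq\operatorname{map}(X_1',J_2N)\times_{\operatorname{map}(X_1',\,R'\otimes^{\mathbb L}_{R_2}N)}\operatorname{map}(X_2',N)\\
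&\simeq\operatorname{fib}\bigl(c^*\colon\operatorname{map}(X_2',N)\to\operatorname{map}(X_1',N)\bigr)\\
&\simeq\operatorname{map}(\gamma X,N).
\end{aligned}$$
So $\rho$ is right adjoint to $\gamma$. The counit $\gamma\rho N\to N$ is induced by $\varepsilon_2$. The octahedral axiom, applied to the composite defining $\rho N$, identifies the fibre of this counit with $J_1J_2N[1]$.

Put $\kappa=\operatorname{fib}(\mathrm{id}\to\rho\gamma)$. Since $\gamma X\to\gamma\rho\gamma X\to\gamma X$ is the identity, we get
$$\gamma\kappa X\simeq J_1J_2\gamma X.$$
Thus $\gamma\kappa^n=0$, which means that every $\kappa^nX$ has invertible structure map.

The functor $\kappa$ is exact, and it preserves coproducts and objects with bounded above components. By Theorem A(2), $\kappa^n$ sends $(R_1,0;0)$ and $(0,R_2;0)$ into $\mathcal E$. These two objects generate $\mathcal L$ as a localizing subcategory, because of the fibre sequences
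$$(0,X_2;0)\to X\to(X_1,0;0).$$
Hence $\kappa^n\mathcal L\subseteq\mathcal E$. If $X$ has invertible structure map, then $\gamma X=0$, and so $X\simeq\kappa^nX\in\mathcal E$. ∎

*Proof of Theorem C.* Since $R'$ is semisimple, cohomology identifies $\mathbf D(R')$ with the category of graded $R'$-modules. Let $\operatorname{supp}N$ be the set of $s$ such that $S_s$ occurs in $H^*N$.

Apply $\operatorname{RHom}_{R'}(-,S_t)$ to the triangle defining $J_iS_s$. This shows that there is an arrow $s\to t$ of colour $i$ exactly when $t\in\operatorname{supp}J_iS_s$. Hence
$$\operatorname{supp}J_iN=\sigma_i(\operatorname{supp}N),$$
where $\sigma_i(\Sigma)$ is the set of targets of arrows of colour $i$ starting in $\Sigma$.

The decreasing sequence $(\sigma_1\sigma_2)^n\{1,\dots,q\}$ stabilizes at a set $\Sigma_2$. This set is nonempty exactly when there are arbitrarily long alternating walks. As the graph is finite, that happens exactly when there is an alternating cycle. If $\Sigma_2$ is empty, Proposition 4.1 shows that the square patches.

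Suppose that $\Sigma_2\neq\emptyset$. Put $\Sigma_1=\sigma_2\Sigma_2$, so that $\sigma_1\Sigma_1=\Sigma_2$. Choose an infinite cardinal $\alpha$ bounding the cardinalities of all $H^*J_iS_s$, and set
$$N_i=\bigoplus_{s\in\Sigma_i}\bigoplus_{n\in\mathbb Z}S_s^{(\alpha)}[n].$$
Comparing multiplicities gives $J_1N_1\cong N_2$ and $J_2N_2\cong N_1$.

Put $V_i=H^*(R'\otimes^{\mathbb L}_{R_i}N_i)$. Since $\varepsilon_i\eta_i=\mathrm{id}$, we have decompositions of graded abelian groups
$$V_i=\eta_i(N_i)\oplus\ker\varepsilon_i.$$
Moreover $\ker\varepsilon_1\cong N_2$ and $\ker\varepsilon_2\cong N_1$ as graded $R'$-modules. The decomposition of $V_1$ is $R'$-linear, because $\eta_1$ is $R_1$-linear and $\pi_1$ is surjective.

Choose a graded $R'$-linear complement $M\cong N_2$ of $\ker\varepsilon_2$ in $V_2$. There is an $R'$-linear isomorphism $c\colon V_1\to V_2$ taking $\eta_1(N_1)$ onto $\ker\varepsilon_2$ and $\ker\varepsilon_1$ onto $M$. Then
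$$V_2=c\eta_1(N_1)\oplus\eta_2(N_2).$$
So $(N_1,N_2;c)$ is a nonzero invisible triple, and the square does not patch. ∎

**Examples 4.2.**

(a) If $R'$ is a field, the square patches exactly when $R'\otimes^{\mathbb L}_{R_i}R'\to R'$ is an isomorphism for at least one $i$. In particular, the square $\mathbb Z[C_p]=\mathbb Z[\zeta_p]\times_{\mathbb F_p}\mathbb Z$ does not patch.

(b) Let $R_1$ be the algebra of upper triangular $2\times2$ matrices over $k$, let $R'=k\times k$, and let $R_2=k$. There is one arrow of colour 1 between the two vertices, and there are arrows of colour 2 in both directions. So the square does not patch, although it satisfies every hypothesis of [CL, Proposition 4.5].

(c) Let $R_1$ be the radical-square-zero algebra of the quiver $1\rightleftarrows2$. Let $I=R_1e_2R_1$, so that $R'=k$, and let $R_2=k[y]/(y^2)$. Both $\operatorname{Ext}^2_{R_i}(k,k)$ are nonzero, and $I=I^2$. So no thickening patches, and central generation cannot be dropped from Theorem B.

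## 5. Proof of Theorem D

The implication (3)⇒(1) follows from Tamme's theorem and Theorem A(3), and (1)⇒(2) is trivial. Suppose that $I$ is not Tor-unital. We show that (2) fails.

Put $I^+=\mathbb Z\ltimes I\cong R_1\times_{R'}\mathbb Z$. Then
$$R_1\times_{R'}\mathbb Z[y]=I^+\times_{\mathbb Z}\mathbb Z[y],$$
and the projection to $R_1$ factors through $I^+$. A complex admissible for the square on the right is therefore admissible for the square on the left. By Theorem A(3), it suffices to find a nonzero invisible triple for the square on the right.

Let $A\to\mathbb Z$ be an augmented ring. Choose a free resolution $F$ of the right $A$-module $\mathbb Z$ with $F^0=A$. Then $F\otimes_A\mathbb Z=\mathbb Z\oplus W_A$, where $W_A$ is a complex of free abelian groups with cohomology $\operatorname{Tor}^A_{>0}(\mathbb Z,\mathbb Z)$. For $N\in\mathbf D(\mathbb Z)$ we get
$$\mathbb Z\otimes_A^{\mathbb L}N=N\oplus(W_A\otimes_{\mathbb Z}N),$$
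and the unit is the inclusion of the first summand.

We may take $W_{\mathbb Z[y]}=\mathbb Z[1]$. By assumption, $W=W_{I^+}$ is not acyclic. It follows that $W\otimes k$ is not acyclic for some prime field $k$. Indeed, if every $W\otimes\mathbb F_p$ is acyclic, then $H^*W$ is uniquely divisible and equals $H^*(W\otimes\mathbb Q)$.

Let $N=\bigoplus_{n\in\mathbb Z}k^{(\alpha)}[n]$, with $\alpha$ infinite and at least $\dim_kH^*(W\otimes k)$. Comparing dimensions gives $W\otimes N\cong N\cong N[1]$. Thus both base changes of $N$ are $N\oplus N$, with the unit as the first summand. If $c$ exchanges the two summands, then $(N,N;c)$ is a nonzero invisible triple. ∎

## 6. Proof of Theorem E

### Cohomology operators

We use a version of Eisenbud's operators [E]. Let $(Q,\mathfrak p,k)$ be a regular local ring, let $\mathfrak b\subseteq\mathfrak p$, and let $F$ be a complex of free $Q/\mathfrak b$-modules. Lift it to a graded free $Q$-module $\tilde F$ with a map $\tilde d$ of degree one. Then $\tilde d^{\,2}$ takes values in $\mathfrak b\tilde F=\mathfrak b\otimes_Q\tilde F$.

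For $\lambda\in\operatorname{Hom}_Q(\mathfrak b,k)$, the map $(\lambda\otimes1)\tilde d^{\,2}$ induces an endomorphism of $k\otimes F$ of degree two. It is a chain map, because $\tilde d^{\,2}$ commutes with $\tilde d$. Let $\chi_\lambda$ be the resulting operator on $H^*(k\otimes F)$. It has three properties.

**(i)** *It is independent of the lift and natural in $F$.* If $\tilde g$ lifts a chain map, then $h=\tilde d\tilde g-\tilde g\tilde d$ has coefficients in $\mathfrak b$, and
$$\tilde d^{\,2}\tilde g-\tilde g\tilde d^{\,2}=\tilde dh+h\tilde d.$$
Applying $\lambda\otimes1$ gives the required homotopy.

**(ii)** *If $\mathfrak b\subseteq\mathfrak c\subseteq\mathfrak p$ and $\lambda$ is the restriction of $\mu\colon\mathfrak c\to k$, then $\chi_\lambda$ for $F$ equals $\chi_\mu$ for $F/\mathfrak cF$.* This follows by using the same lift for both.

**(iii)** *If $F$ is K-projective, then $\chi_\lambda$ is locally nilpotent.* By (i), we may assume that $F$ is semifree. It is then a directed union of bounded free subcomplexes, on each of which the operator is nilpotent.

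**Lemma 6.1.** *Let $\mathfrak b$ be generated by a regular sequence $f_1,\dots,f_e$, and let $\lambda_1,\dots,\lambda_e$ be the dual basis of $\operatorname{Hom}_Q(\mathfrak b,k)$. If $F$ is acyclic and every $\chi_{\lambda_l}$ is locally nilpotent, then $H^*(k\otimes F)=0$.*

*Proof.* We use induction on $e$. If $e=0$, then $F$ is contractible, because $Q$ has finite global dimension.

For $e>0$, put $B=Q/(f_1,\dots,f_{e-1})$ and reduce the lift $(\tilde F,\tilde d)$ to $B$. Then $\tilde d^{\,2}=f_e\theta$, where $\theta$ induces $\chi_{\lambda_e}$. Since $f_e$ is a nonzerodivisor on $B$, the map $\theta$ commutes with $\tilde d$. So
$$G^n=\tilde F^n\oplus\tilde F^{n+1},\qquad d(a,b)=(\tilde da+f_eb,\ -\theta a-\tilde db)$$
defines a complex of free $B$-modules.

The surjection $G\to F$, $(a,b)\mapsto\bar a$, has acyclic kernel, because a cycle $(f_ea,b)$ equals $d(0,a)$. Thus $G$ is acyclic. There is also a degreewise split exact sequence
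$$0\to F[1]\to G/f_eG\to F\to0.$$
Consider its long exact sequence for $H^*(k\otimes-)$. By (i), each $\chi_{\lambda_l}$ is locally nilpotent for $G/f_eG$. By (ii) and induction, $H^*(k\otimes G)=0$.

The connecting map, which is $\pm\chi_{\lambda_e}$, is therefore bijective. It is also locally nilpotent, so $H^*(k\otimes F)=0$. ∎

### Sufficiency of $(*)$

Assume $(*)$ and that $R$ is locally a complete intersection. Let $P$ be acyclic and admissible, and let $\mathfrak p\supseteq\mathfrak b_1$ be a prime with residue field $k$. We claim that $k\otimes P$ is acyclic.

If $\mathfrak p\not\supseteq\mathfrak b_2$, then $P_{\mathfrak p}=(P_1)_{\mathfrak p}$ is acyclic and K-projective, so the claim holds. Otherwise, localize at $\mathfrak p$. The terms of $P$ become free. Condition $(*)$ says that
$$\mathfrak b/\mathfrak p\mathfrak b\longrightarrow\mathfrak b_1/\mathfrak p\mathfrak b_1\oplus\mathfrak b_2/\mathfrak p\mathfrak b_2$$
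is injective. So $\operatorname{Hom}_Q(\mathfrak b,k)$ has a basis in which each element is restricted from $\mathfrak b_1$ or from $\mathfrak b_2$. By (ii) and (iii), the corresponding operators are locally nilpotent. The dual basis lifts to a minimal generating set of $\mathfrak b$, which is a regular sequence by the complete intersection hypothesis. Lemma 6.1 proves the claim.

Thus all derived residue field fibres of $P_1$ vanish. Over a commutative Noetherian ring, a complex with this property is acyclic [N, Lemma 2.12]. By Lemma 3.1(4), $P$ is contractible, and the square patches.

### Necessity of $(*)$

Suppose that $(*)$ fails at $\mathfrak p$. A nonzero invisible triple for the localized square gives one for the original square by restriction of scalars. We may therefore assume that $(Q,\mathfrak p,k)$ is local. Choose
$$f\in(\mathfrak p\mathfrak b_1\cap\mathfrak p\mathfrak b_2)\setminus\mathfrak p\mathfrak b.$$

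Let $(\Lambda,\partial)$ be the Koszul algebra on a regular system of parameters of $Q$, with exterior grading $\Lambda^j$. For $i=1,2$, write $f=\partial g_i$ with $g_i\in\mathfrak b_i\Lambda^1$. The operators $D_i=\partial+g_i\wedge-$ satisfy $D_i^2=f$. These are the Koszul matrix factorizations of [BGS].

The two factorizations are isomorphic. Indeed, $g_1-g_2$ is a cycle, so it equals $\partial\omega$ for some $\omega\in\Lambda^2$. Write $\omega=\sum\omega_l$ as a sum of scalar multiples of basis monomials, and put $v=\prod(1+\omega_l)$. This is an even unit of $\Lambda$. Since $\omega_l\,\partial\omega_l=0$, we have $\partial v=(\partial\omega)v$. Hence
$$D_2(va)=vD_1(a)\qquad(a\in\Lambda).$$

Let $P$ be the doubly infinite periodic complex
$$\cdots\to R\otimes\Lambda^{\rm even}\xrightarrow{D_1}R\otimes\Lambda^{\rm odd}\xrightarrow{D_1}R\otimes\Lambda^{\rm even}\to\cdots.$$
Modulo $\mathfrak b_i$ we have $D_i=\partial$. So each $P_i$ is isomorphic to the direct sum of all even shifts of the Koszul complex over $R_i$. In particular, $P$ is admissible.

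Choose $\lambda\colon\mathfrak b\to k$ with $\lambda(f)=1$. The complex $k\otimes P$ is nonzero with zero differential, and $\chi_\lambda$ is its periodicity isomorphism. By (iii), $P$ is not K-projective. By Theorem A(2), the square does not patch. ∎

### Sharpness of Theorem B

**Example 6.2.** Fix $N\ge1$. Put
$$Q=k[t,x,y,z],\qquad\mathfrak b_1=(t^N-yz,\ xz),\qquad\mathfrak b=\mathfrak b_1\cap(t).$$
Consider the Milnor square with $R=Q/\mathfrak b$, $R_1=Q/\mathfrak b_1$ and $I=tR$. *Its $n$-th thickening patches if and only if $n>N$.*

The ring $R_1$ is free, with basis $1,t,\dots,t^{N-1}$, over the reduced ring $k[x,y,z]/(xz)$. Hence $t^N=yz$ acts injectively on $t^NR_1$. Since $I$ embeds in $R_1$, the element $t$ acts injectively on $t^{n-1}R$ for $n>N$. Proposition 3.2 gives patching for these $n$.

The same basis shows that the annihilator of $t$ in $R_1$ is generated by $t^{N-1}x$. Therefore
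$$\mathfrak b=t\,(t^N-yz,\ xz,\ t^{N-1}x).$$
The $n$-th thickening is the square of Theorem E with $\mathfrak b_2=(t^n)+\mathfrak b$. Let $\mathfrak p=(t,x,y,z)$. For $n\le N$,
$$f=t^Nx=x(t^N-yz)+y(xz)\in\mathfrak p\mathfrak b_1\cap\mathfrak p\mathfrak b_2.$$
Setting $y=z=0$ sends $\mathfrak p\mathfrak b$ into $(t,x)^{N+2}$, whereas $f$ has degree $N+1$. So $f\notin\mathfrak p\mathfrak bQ_{\mathfrak p}$, and Theorem E shows that patching fails.

The exponent supplied by Proposition 3.2 is thus optimal in these examples, and it can be arbitrarily large.
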